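# A Short Proof of the Secrecy Capacity Region of Gaussian and Fading Cognitive Multiple-Access Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cognitive multiple-access channel with confidential messages (CMAC-CM) is considered. Two users send a common message, and user 1 also sends a message that must be hidden from user 2. The secrecy capacity regions of the parallel Gaussian and fading versions of this channel were found by Liu, Liang and Poor. A single short proof of both results is given. The eavesdropper is first weakened so that the whole channel is degraded. The confidential rate is then bounded by the entropy of a linear estimation error, in which the channel output is replaced by a Gaussian variable of equal entropy. No earlier capacity theorem, entropy power inequality or extremal inequality is invoked. A short derivation of the optimal power allocation is also given.

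## I. Introduction

A terminal that helps to carry a wireless transmission can usually overhear it as well. Wyner [1] showed that channel noise can protect a message from such a listener, and Csiszár and Körner [2] extended his result to general broadcast channels. Liang and Poor [3], [4] studied multiple-access channels in which the listener is one of the users. Fading broadcast channels with confidential messages were treated in [5].

The main result of Liu, Liang and Poor [6] is the secrecy capacity region of the parallel Gaussian CMAC-CM and, with it, that of the fading CMAC-CM [6, Theorem 3 and Corollary 1]. Their proof first solves a discrete parallel channel, using the coding theorem of [3] and the sum identity of [2]. It then specializes to subchannels degraded in either direction, and bounds weighted sum rates by the extremal inequality of Liu and Viswanath [7]. Finally, each fading state is regarded as a subchannel.

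The closest alternative known to us is the converse of Liang and Poor [4] for one Gaussian subchannel. It follows Bergmans [8] in relying on the entropy power inequality (EPI). The case of the EPI needed there can be proved by integrating minimum mean-square errors [9], or by Rioul's change of variables [10], [11].

In this paper, we prove the parallel and fading results together, directly from the definition of a code. There are three simplifications.

1. Lowering the eavesdropper's gain wherever it exceeds the destination's makes the whole channel degraded. This removes both discrete capacity theorems, the sum identity and one auxiliary variable.
2. A single estimation error bounds the confidential rate. This replaces the extremal inequality, the weighted sums and their case analysis. Compared with inserting [10] into [4], it needs no rotation of Gaussian pairs, no conversion between forms of the EPI, and no convexity step to introduce conditioning.
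3. Conditioning on the state at a random time treats finitely many subchannels and continuous fading alike, without quantizing the state.

Several ingredients are borrowed. The auxiliary variable, the definition of the confidential power through an entropy, and the bound on input correlation come from [4]. Linear estimation errors appear in the wiretap converse of Khisti and Wornell [12]. Our Lemma 1 is not a new inequality: it restates the conditional EPI with one Gaussian summand. We prove it in full by adapting Rioul's change of variables, in the direction of [11, Sec. VI], to that estimation error. Weakening the eavesdropper is a scalar relative of channel enhancement [13], and fading broadcast channels with arbitrary ergodic statistics are analyzed in [14]. The code uses Wyner's randomization [1] and Shannon's threshold bound [15].

Section II states the theorem for a Gaussian channel with states. Sections III and IV specialize it to the parallel and fading channels, and Section III also gives the optimal power allocation. Section V records the discrete result of [6], which the main proof does not use, and Section VI concludes. The main proof occupies Appendices A and B.

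## II. Gaussian CMAC-CM With States

### A. Channel Model

Logarithms are natural, $C(x):=\frac12\log(1+x)$, and $x^+:=\max(x,0)$. Consider the real channel

$$
Y_k=\alpha X_{1,k}+\beta X_{2,k}+Z_k,\qquad Y_{2,k}=\kappa X_{1,k}+Z_{2,k},\qquad k=1,\dots,N. \tag{1}
$$

The destination observes $Y_k$ and user 2 observes $Y_{2,k}$. The gains $\alpha,\beta,\kappa\ge0$ are functions of a state $S_k$ known to all terminals. Each noise sequence is i.i.d. standard normal and independent of the messages, states and inputs. In particular, as in [6], user 2 does not use its observations for encoding.

The block length $N$ runs through the multiples of a fixed integer. We assume that, for some random state $S$:

- **(S1)** $S_T$ has the law of $S$ when $T$ is an independent uniform index in $\{1,\dots,N\}$;
- **(S2)** $\frac1N\sum_k f(S_k)\to\mathsf E f(S)$ in probability for every bounded measurable $f$.

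The messages $W_0$ and $W_1$ are uniform, and independent of each other and of the states. User 1 encodes $(W_0,W_1,S^N)$ and user 2 encodes $(W_0,S^N)$, possibly at random, subject to $\frac1N\sum_k\mathsf E X_{l,k}^2\le P_l$ for $l=1,2$.

A pair $(R_0,R_1)$ is *achievable* if there are codes whose rates tend to it, whose error probability at the destination tends to zero, and for which

$$
I(W_1;Y_2^N,X_2^N,W_0,S^N)=o(N). \tag{2}
$$

The *secrecy capacity region* is the closure of the set of achievable pairs.

### B. Secrecy Capacity Region

Let $\mathcal A$ be the set of states with $\alpha>\kappa$. A *power allocation* is a triple $(a,b,p)$ of nonnegative measurable functions of the state such that

$$
b=0\text{ outside }\mathcal A,\qquad \mathsf E[a+b]\le P_1,\qquad \mathsf E[p]\le P_2 .
$$

**Theorem 1.** *The secrecy capacity region of (1) is the closure of the set of nonnegative pairs that satisfy, for some power allocation,*

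$$
R_0\le \mathsf E\,C\!\left(\frac{(\alpha\sqrt a+\beta\sqrt p)^2}{1+\alpha^2b}\right),\qquad
R_1\le \mathsf E\left[C(\alpha^2b)-C(\kappa^2b)\right]. \tag{3}
$$

*Proof:* See Appendix B.

Both integrands are nonnegative, and no moment condition is imposed on the gains. The converse allows the encoders to know all states in advance, while the code uses only the current state.

The converse rests on the following bound.

**Lemma 1.** *Let $Z$, $Z'$ and $(X,Q)$ be independent, with $Z,Z'$ standard normal and $\mathsf EX^2<\infty$. For $0\le\rho<1$ and $\sigma=\sqrt{1-\rho^2}$, put $Y=X+Z$ and $\tilde Y=\rho Y+\sigma Z'$. Define $\tau$ by $h(Y|Q)=\frac12\log(2\pi e\tau)$. Then*

$$
I(X;Y|\tilde Y,Q)\le\frac12\log\frac{\tau}{\rho^2\tau+\sigma^2}.
$$

*Proof:* See Appendix A.

If $\tau$ were the mean conditional variance of $Y$, the bound would follow by estimating $Y$ linearly from $\tilde Y$. The proof keeps the coefficients of that estimate and replaces $Y$, inside the error, by a Gaussian variable of variance $\tau$.

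## III. Parallel Gaussian CMAC-CM

### A. Channel Model

At each of $n$ times, subchannel $j\in\{1,\dots,L\}$ has outputs

$$
Y_j=X_{1,j}+X_{2,j}+Z_j,\qquad Y_{2,j}=X_{1,j}+X_{2,j}+Z_{2,j}.
$$

The noises are Gaussian with variances $\nu_j$ and $\mu_j$, independent across subchannels and times. The constraints $P_1,P_2$ apply to the total power over the subchannels. Here $\mathcal A=\{j:\nu_j<\mu_j\}$.

### B. Secrecy Capacity Region

**Corollary 1** ([6, Theorem 3]). *The secrecy capacity region consists of the nonnegative pairs with*

$$
R_0\le\sum_{j=1}^L C\!\left(\frac{(\sqrt{a_j}+\sqrt{p_j})^2}{b_j+\nu_j}\right),\qquad
R_1\le\sum_{j\in\mathcal A}\left[C\!\left(\frac{b_j}{\nu_j}\right)-C\!\left(\frac{b_j}{\mu_j}\right)\right] \tag{4}
$$

*for some $a_j,b_j,p_j\ge0$ with $b_j=0$ outside $\mathcal A$, $\sum_j(a_j+b_j)\le P_1$ and $\sum_jp_j\le P_2$.*

*Proof:* Let user 2 subtract its own input, and scale the noises to unit variance. List the $N=nL$ scalar uses so that the state cycles through $1,\dots,L$. This is (1) with $S$ uniform, $\alpha=\beta=\nu_j^{-1/2}$, $\kappa=\mu_j^{-1/2}$ and powers $P_l/L$. Multiplying (3) by $L$ gives (4). The allocations form a compact set, so no closure is needed. ∎

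### C. Optimal Power Allocation

Given $\gamma\ge0$ and $\lambda_1,\lambda_2>0$, put

$$
\lambda=\frac{\lambda_1\lambda_2}{\lambda_1+\lambda_2},\qquad s_{1,j}=\frac1{2\lambda}-\nu_j .
$$

For $j\in\mathcal A$, let $s_{2,j}$ and $\phi_j$ be the positive roots of, respectively,

$$
\begin{aligned}
2\lambda_1(x+\nu_j)(x+\mu_j)&=\gamma(\mu_j-\nu_j),\\
2(\lambda_1-\lambda)(x+\nu_j)(x+\mu_j)+x+\mu_j&=\gamma(\mu_j-\nu_j).
\end{aligned} \tag{5}
$$

The left sides increase on $x\ge0$, so each equation has at most one positive root. We use the value $0$ when there is none, and also when $j\notin\mathcal A$.

**Theorem 2** ([6, Theorem 4]). *Let $P_1,P_2>0$. An allocation that maximizes $R_0+\gamma R_1$ in (4) meets both power constraints with equality and, for some $\lambda_1,\lambda_2>0$, satisfies*

$$
a_j=\frac{\lambda^2}{\lambda_1^2}(s_{1,j}-\phi_j)^+,\qquad
b_j=\min(s_{2,j},\phi_j),\qquad
p_j=\frac{\lambda^2}{\lambda_2^2}(s_{1,j}-\phi_j)^+ .
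$$

*Proof:* See Appendix C.

## IV. Fading CMAC-CM

The fading channel is

$$
Y_i=h_{1,i}X_{1,i}+h_{2,i}X_{2,i}+Z_i,\qquad Y_{2,i}=g_{1,i}X_{1,i}+g_{2,i}X_{2,i}+Z_{2,i}.
$$

The complex gains form a stationary ergodic process and are known to all terminals. The noises are i.i.d. proper complex Gaussian with variances $\nu$ and $\mu$. The state is the vector of gains, and $\mathcal A=\{|h_1|^2/\nu>|g_1|^2/\mu\}$.

**Corollary 2** ([6, Corollary 1]). *The secrecy capacity region is the closure of the set of nonnegative pairs that satisfy, for some power allocation,*

$$
R_0\le\mathsf E\log\left(1+\frac{(|h_1|\sqrt a+|h_2|\sqrt p)^2}{b|h_1|^2+\nu}\right),\qquad
R_1\le\mathsf E\log\frac{1+b|h_1|^2/\nu}{1+b|g_1|^2/\mu}.
$$

*Proof:* Absorb the phase of $h_l$ into $X_l$. Let user 2 subtract $g_2X_2$ and rotate its output so that the remaining gain is nonnegative. Scale the inputs by $\sqrt2$ and the two outputs by $\sqrt{2/\nu}$ and $\sqrt{2/\mu}$. All these operations are invertible.

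The real and imaginary parts are now two uses of (1), with $\alpha=|h_1|/\sqrt\nu$, $\beta=|h_2|/\sqrt\nu$, $\kappa=|g_1|/\sqrt\mu$ and powers $P_1,P_2$. Stationarity gives (S1), and the ergodic theorem gives (S2). Doubling (3) proves the claim. ∎

The closure is not written in [6], but it is needed in this generality. Suppose that $P_1>0=P_2$, that the gains are constant on $\mathcal A$, which has positive probability, and that $\mathsf E\log(1+|h_1|^2)=\infty$. The largest $R_1$ then takes all the power and forces $R_0=0$, whereas any smaller $R_1$ allows every $R_0$.

## V. Discrete Parallel CMAC-CM

The code of Appendix B also applies to $L$ independent finite-alphabet subchannels. Together with Kramer's telescoping argument [16], it gives the discrete result of [6]. We include this for completeness and claim no new idea for it.

**Theorem 3** ([6, Theorem 1]). *The secrecy capacity region is the closure of the set of nonnegative pairs with*

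$$
R_0\le\sum_j I(Q_j,X_{2,j};Y_j),\qquad
R_1\le\sum_j\left[I(U_j;Y_j|X_{2,j},Q_j)-I(U_j;Y_{2,j}|X_{2,j},Q_j)\right]
$$

*for some law $\prod_jP(q_j,x_{2,j})P(u_j|q_j)P(x_{1,j}|u_j)$ on finite alphabets. One may take $Q_j$ to be a function of $U_j$.*

*Proof:* See Appendix D.

## VI. Conclusion

We have obtained the secrecy capacity regions of the parallel Gaussian and fading CMAC-CMs from one argument. Beyond Fano's inequality, the basic rules for entropy and the Cauchy–Schwarz inequality, its converse needs only a monotone change of variables and the concavity of the logarithm.

## Appendix

### A. Proof of Lemma 1

Given $Q=q$, the density $f_q$ of $Y$ is a mixture of shifted standard normal densities. It is therefore continuous, positive and bounded. Let $F_q$ be its distribution function, let $\Phi$ be the standard normal distribution function, and put

$$
\psi_q=\sqrt\tau\,\Phi^{-1}\circ F_q,\qquad G=\psi_Q(Y).
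$$

Then $G\sim\mathcal N(0,\tau)$, and $G$ is independent of $Z'$. If $\varphi$ denotes the density of $G$, then $\psi_Q'(Y)=f_Q(Y)/\varphi(G)$. The logarithms of the numerator and denominator are integrable, so

$$
\mathsf E\log\psi_Q'(Y)=h(G)-h(Y|Q)=0. \tag{6}
$$

Set $c=\rho\tau/(\rho^2\tau+\sigma^2)$ and $\theta=1-c\rho=\sigma^2/(\rho^2\tau+\sigma^2)\in(0,1]$. The linear estimation error is $Y-c\tilde Y=\theta Y-c\sigma Z'$. In its place we use

$$
B:=\theta G-c\sigma Z'=\theta\psi_Q(Y)+(1-\theta)Y-c\tilde Y .
$$

By the first expression, $B$ is Gaussian with variance $\theta^2\tau+c^2\sigma^2=\theta\tau$. By the second, $B$ is an increasing $C^1$ function of $Y$ when $(\tilde Y,Q)$ is fixed. The change-of-variables formula for entropy gives

$$
\begin{aligned}
\tfrac12\log(2\pi e\,\theta\tau)\ \ge\ h(B|\tilde Y,Q)
&=h(Y|\tilde Y,Q)+\mathsf E\log\bigl(\theta\psi_Q'(Y)+1-\theta\bigr)\\
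&\ge h(Y|\tilde Y,Q).
\end{aligned}
$$

The last step uses (6) and the bounds $\theta\log x\le\log(\theta x+1-\theta)\le(\log x)^+$, which also show that the expectation is finite. Subtracting $h(Y|\tilde Y,Q,X)=h(Z|\rho Z+\sigma Z')=\frac12\log(2\pi e\sigma^2)$ proves the lemma. ∎

### B. Proof of Theorem 1

#### Achievability

We may assume that $\alpha,\beta,a,b,p$ are bounded on the support of the allocation, and that each user is either silent or has power to spare. Indeed, set the allocation to zero where one of these five functions exceeds $r$, multiply it by $1-1/r$, and apply Fatou's lemma to (3) as $r\to\infty$.

Let $Q,U$ be standard normal, independent of each other and of $S$, and put

$$
X_1=\sqrt a\,Q+\sqrt b\,U,\qquad X_2=\sqrt p\,Q. \tag{7}
$$

With $I_0=I(Q;Y|S)$, $I_1=I(U;Y|Q,S)$ and $I_2=I(U;Y_2|Q,S)$, the bounds (3) read $R_0\le I_0$ and $R_1\le I_1-I_2$.

Fix such a pair and $\epsilon>0$. User 1 picks a uniform dummy message $W_2$, and we set $R_2=I_2$. Let $W_l$ take $\lceil e^{N(R_l-\epsilon)}\rceil$ values for $l=0,1,2$. Draw codewords $Q^N(w_0)$ and $U^N(w_0,w_1,w_2)$ with independent standard normal entries, and transmit according to (7).

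Consider three decoders, each of which knows the states.

| $l$ | Finds | From | Likelihood ratio per symbol |
|---|---|---|---|
| 0 | $W_0$ | $Y^N$ | $f(y\mid q,s)/f(y\mid s)$ |
| 1 | $W_1,W_2$ | $Y^N,W_0$ | $f(y\mid u,q,s)/f(y\mid q,s)$ |
| 2 | $W_2$ | $Y_2^N,W_0,W_1$ | $f(y_2\mid u,q,s)/f(y_2\mid q,s)$ |

Decoder $l$ looks for the unique candidate whose product of ratios exceeds $e^{N(I_l-\epsilon/2)}$. Given the states, the log-ratios of the true candidate are independent with bounded second moments. By Chebyshev's inequality and (S2), their average tends to $I_l$ in probability, so the true candidate passes with probability tending to one.

There are at most $3e^{N(I_l-\epsilon)}$ false candidates, and the product for each has mean at most one. By Markov's inequality, the probability that any of them passes is at most $3e^{-N\epsilon/2}$. Thus all three decoders are reliable. The destination runs the first two in turn.

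Let $D$ consist of $W_0$, $S^N$ and the codebook. It determines $X_2^N$ and is independent of $(W_1,W_2)$. Memorylessness and (S1) give

$$
I(W_1,W_2;Y_2^N|D)\le\sum_k\left[h(Y_{2,k}|Q_k,S_k)-h(Y_{2,k}|U_k,Q_k,S_k)\right]=NI_2 .
$$

Fano's inequality for decoder 2 now yields

$$
I(W_1;Y_2^N|D)=I(W_1,W_2;Y_2^N|D)-H(W_2)+H(W_2|W_1,Y_2^N,D)\le N\epsilon+o(N).
$$

The empirical powers tend to $\mathsf E[a+b]$ and $\mathsf E[p]$ by the same Chebyshev argument. They converge in mean because their second moments are bounded. For each codebook, add its error probability, its leakage divided by $N$, and the excesses of its two average powers over these limits. This nonnegative sum has mean at most $\epsilon+o(1)$, so for large $N$ it is at most $2\epsilon$ for some codebook. For small $\epsilon$, that codebook meets the power constraints. Letting $\epsilon\to0$ slowly with $N$ proves achievability.

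#### Converse

*Step 1: Weakening the eavesdropper.* Take a sequence of codes achieving $(R_0,R_1)$, and put $V=(W_0,X_2^N,S^N)$. Let $\rho=\kappa/\alpha$ on $\mathcal A$ and $\rho=1$ elsewhere. With fresh i.i.d. standard normal noise $Z'_k$, define

$$
\tilde Y_k=\rho Y_k+\sqrt{1-\rho^2}\,Z_k' .
$$

This is $\min(\alpha,\kappa)X_{1,k}+\rho\beta X_{2,k}$ plus standard normal noise. User 2 can simulate such an output by attenuating $Y_{2,k}$, adding noise to restore unit variance, and adding $\rho\beta X_{2,k}$. By data processing and (2),

$$
H(W_1|\tilde Y^N,V)\ge H(W_1|Y_2^N,V)\ge NR_1-o(N). \tag{8}
$$

*Step 2: Reduction to one symbol.* Put $Q_k=(V,Y^{k-1})$. Fano's inequality, (8) and the chain rule give

$$
\begin{aligned}
NR_0-o(N)&\le I(W_0;Y^N|S^N)\le\sum_kI(Q_k;Y_k|S_k),\\
NR_1-o(N)&\le I(W_1;Y^N|\tilde Y^N,V)=\sum_kI(W_1;Y_k|\tilde Y^N,Q_k)\le\sum_kI(X_{1,k};Y_k|\tilde Y_k,Q_k).
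\end{aligned}
$$

The last inequality holds because $Y_k$ is independent of $(W_1,\tilde Y^N)$ given $(X_{1,k},\tilde Y_k,Q_k)$.

Let $T$ be an independent uniform time. Put $Q=(T,Q_T)$, and drop the subscript $T$ from the other variables. Then

$$
R_0\le I(Q;Y|S)+o(1),\qquad R_1\le I(X_1;Y|\tilde Y,Q,S)+o(1). \tag{9}
$$

Here $Q$ determines $(S,X_2)$, the pair $(Z,Z')$ is independent of $(X_1,Q)$, and $\mathsf EX_l^2\le P_l$. By (S1), the state $S$ has the law used in (3).

*Step 3: Reading off the allocation.* Condition throughout on $S=s$. For almost every $s$, both inputs have finite second moments. Let $m=\mathsf E[X_1|Q]$, and define $\tau$ by $h(Y|Q)=\frac12\log(2\pi e\tau)$. We have

$$
h(Z)\le h(Y|Q)\le h\bigl(\alpha(X_1-m)+Z\bigr).
$$

Since a Gaussian maximizes entropy for a given second moment, it follows that

$$
\tau=1+\alpha^2b\quad\text{for some}\quad 0\le b\le\mathsf EX_1^2-\mathsf Em^2,
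$$

where we take $b=0$ if $\alpha=0$. Put $a=\mathsf EX_1^2-b\ge \mathsf Em^2$ and $p=\mathsf EX_2^2$. By Cauchy–Schwarz, $\mathsf E[X_1X_2]=\mathsf E[mX_2]\le\sqrt{ap}$. Hence $\mathsf EY^2\le\tau+(\alpha\sqrt a+\beta\sqrt p)^2$, and

$$
I(Q;Y)\le\frac12\log\frac{\mathsf EY^2}{\tau}\le C\!\left(\frac{(\alpha\sqrt a+\beta\sqrt p)^2}{1+\alpha^2b}\right). \tag{10}
$$

For $s\in\mathcal A$, apply Lemma 1 to $X=\alpha X_1+\beta X_2$. Since $\rho^2\tau+1-\rho^2=1+\kappa^2b$, we obtain

$$
I(X_1;Y|\tilde Y,Q)\le C(\alpha^2b)-C(\kappa^2b). \tag{11}
$$

For $s\notin\mathcal A$, we have $\tilde Y=Y$, so the left side of (11) is zero. At these states, reset $b$ to zero and keep $a$ and $p$. Then (11) holds, (10) remains true, and the power does not increase.

As functions of $s$, the numbers $a,b,p$ form a power allocation. Averaging (10) and (11) over $s$ and substituting in (9) gives (3) up to $o(1)$. Thus $(R_0,R_1)$ lies in the stated closure. ∎

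### C. Proof of Theorem 2

By Corollary 1 and time sharing, the optimal value is a finite, nondecreasing, concave function of $(P_1,P_2)$. Let $(\lambda_1,\lambda_2)$ be a supergradient at the given powers. Every optimal allocation then satisfies complementary slackness and maximizes

$$
R_0+\gamma R_1-\lambda_1\sum_j(a_j+b_j)-\lambda_2\sum_jp_j
$$

without power constraints, where $R_0,R_1$ denote the bounds in (4). Both multipliers are positive, since otherwise this expression is unbounded. Hence both constraints are tight.

We maximize each subchannel separately and drop the index $j$. Put $\chi=(\sqrt a+\sqrt p)^2$. Cauchy–Schwarz gives $\lambda_1a+\lambda_2p\ge\lambda\chi$, with equality exactly when $a=\lambda^2\chi/\lambda_1^2$ and $p=\lambda^2\chi/\lambda_2^2$. For fixed $b$, the unique maximizer of $C(\chi/(b+\nu))-\lambda\chi$ is $\chi=(s_1-b)^+$. This settles the subchannels outside $\mathcal A$.

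On $\mathcal A$, the remaining function of $b$ has derivative $t_2-t_1^+=\min(t_2,\,t_2-t_1)$, where, as in [6],

$$
t_1=\frac1{2(b+\nu)}-\lambda,\qquad t_2=\frac{\gamma(\mu-\nu)}{2(b+\nu)(b+\mu)}-\lambda_1 .
$$

By (5), for $b>0$ the quantities $t_2$ and $t_2-t_1$ have the signs of $s_2-b$ and $\phi-b$. The unique maximizer is therefore $b=\min(s_2,\phi)$. If $b<\phi$, then $t_1<t_2\le0$ at this point, so $s_1<b$. In all cases, then, $\chi=(s_1-\phi)^+$. ∎

### D. Proof of Theorem 3

#### Achievability

List the $N=nL$ uses as in Corollary 1. Use the code of Appendix B with $(Q,X_2)$ in place of $Q$. On subchannel $j$, draw these pairs from $P(q_j,x_{2,j})$, draw the entries of $U^N$ from $P(u_j|q_j)$, and let user 1 transmit through $P(x_{1,j}|u_j)$. The decoding and leakage estimates hold unchanged, with discrete entropies.

#### Converse

Put $V=(W_0,X_2^N)$, $Q_k=(V,Y^{k-1},Y_{2,k+1}^N)$ and $U_k=(Q_k,W_1)$. As before, $nR_0-o(n)\le\sum_kI(Q_k;Y_k)$. The tuples $(Q_k,Y_k)$ and $(Q_{k+1},Y_{2,k+1})$ contain the same variables, so

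$$
\sum_k\left[H(W_1|Q_k,Y_{2,k})-H(W_1|Q_k,Y_k)\right]=H(W_1|V,Y_2^N)-H(W_1|V,Y^N)\ge nR_1-o(n).
$$

The $k$th summand equals $I(U_k;Y_k|Q_k)-I(U_k;Y_{2,k}|Q_k)$. For each subchannel, choose one of its $n$ uses uniformly and adjoin that index to $Q$ and $U$. The required factorization holds within the subchannel because $U$ determines $Q$ and $Q$ determines $X_2$. The bounds depend only on these $L$ marginal laws, so we may take their product. ∎
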